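# Elementary proofs of Barker's theorems on the Navier–Stokes equations with a scale-invariant bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barker proved two theorems about a Leray–Hopf solution at its first blow-up time. A bound $M^2$ on the pressure in weak $L^{3/2}$ gives an $L^q$ energy estimate with $q=2+C/M$. A bound $M$ on the velocity in weak $L^3$ along a sequence of times allows at most $CM^{20}$ singular points. We give more elementary proofs of both. The first uses only integration by parts and the inequalities of Hölder and Sobolev, and it gives $q=2+1/M$. The second needs no decomposition of the solution and no theory of weak-$L^3$ initial data, and it improves $M^{20}$ to $M^3$.

## 1. Introduction

Throughout, $v$ is a Leray–Hopf solution of
$$\partial_tv-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \operatorname{div}v=0\qquad\text{in }\mathbb R^3\times(0,\infty),$$
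which is bounded on $\mathbb R^3\times(0,T')$ for every $T'<T$. The case of interest is that $T$ is the first blow-up time. For $0<t<T$, the associated pressure is the $L^2$ solution of
$$-\Delta p=\partial_i\partial_j(v_iv_j)=\partial_i(v_j\partial_jv_i).\tag{1}$$
It is classical that $v,p\in C^1((0,T);H^m(\mathbb R^3))$ for every $m$ [14, Chapters 7–8]. As in [1], this justifies all computations before time $T$.

A point $(x_0,T)$ is *singular* if $v$ is unbounded on $B(x_0,\rho)\times(T-\rho^2,T)$ for all small $\rho>0$. We write
$$\|f\|_{s,\infty}=\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|^{1/s}.$$
Unmarked integrals are over $\mathbb R^3$, matrices carry the Frobenius norm, and $C$ denotes a universal constant.

### Known results

Barker [1] proved the following for all sufficiently large $M$.

**(A)** If $\|p(t)\|_{3/2,\infty}\le M^2$ for a.e. $t\in(0,T)$, then for every $t_1\in(0,T)$,
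$$|v|^{q/2}\in L^\infty(t_1,T;L^2)\cap L^2(t_1,T;\dot H^1),\qquad q=2+C^{(0)}/M,$$
where $C^{(0)}$ is universal.

**(B)** If $\|v(t_n)\|_{3,\infty}\le M$ for a sequence $t_n\uparrow T$, then there are at most $CM^{20}$ singular points at time $T$.

For small $M$, the hypothesis of (A) implies regularity [8]. Under the stronger hypothesis that the bound in (B) holds at all times, Choe, Wolf and Yang [9] showed that there are finitely many singular points. Seregin [15] localized that result, and Barker and Prange [2] obtained the bound $\exp\exp(M^{1024})$. I know of no later simplification or improvement of (A) or (B).

### Results

**Theorem 1.** Let $M\ge20$, and suppose that $\|p(t)\|_{3/2,\infty}\le M^2$ for a.e. $t\in(0,T)$. Put $q=2+1/M$. Then for $0<t_1<t<T$,
$$\frac1q\int|v(t)|^q+\frac1{49}\int_{t_1}^t\!\!\int|v|^{q-2}|\nabla v|^2\le\frac1q\int|v(t_1)|^q<\infty .$$

Since $|\nabla|v|^{q/2}|^2\le\frac{q^2}{4}|v|^{q-2}|\nabla v|^2$, this gives (A) with $C^{(0)}=1$. The statement in [1] has $C^{(0)}\ge1$, while the proof there defines $C^{(0)}$ as the reciprocal of a constant that is not tracked. Theorem 1 confirms this normalization too.

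**Theorem 2.** Let $M>0$, and suppose that $\|v(t_n)\|_{3,\infty}\le M$ for a sequence $t_n\uparrow T$. Then $v$ has at most $CM^3$ singular points at time $T$.

### What is simpler

**Theorem 1.** Barker combines the $L^q$ energy identity, Sobolev's inequality, interpolation in Lorentz spaces, and the Calderón–Zygmund theorem, estimating the pressure as in [5, 8]. We keep the energy identity and his idea of taking $q-2$ small.

We remove the one deep input, the Calderón–Zygmund theorem. Only a bound on the level sets of $p$ is needed, and this follows by testing (1) with a truncation of $p$. The interpolation is then the integral of a minimum of two powers. No representation formula for the pressure is used, and every constant is explicit. The truncation device comes from the theory of elliptic equations with $L^1$ data [4].

**Theorem 2.** Barker subtracts the heat flow from $v$ and imports the global estimate for weak-$L^3$ data of Barker, Seregin and Šverák [3, Lemma 3.4]. That estimate rests on a further splitting of the data. He then uses O'Neil's convolution inequality, the Calderón–Zygmund theorem and $\varepsilon$-regularity.

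Of these we keep only $\varepsilon$-regularity. The rest is replaced by the energy identity for $v$ itself with one fixed weight.

Weighted energy estimates of this kind are due to Fernández-Dalgo and Lemarié-Rieusset [10], who use Muckenhoupt weights. We prove the one we need from Plancherel's theorem, by a commutator argument in the manner of Stein [16]. Related regularity and concentration results appear in [6], [7, Theorem D] and [11]. Counting singular points with disjoint balls is also standard [9, 13]. The new observation is that a weight decaying faster than $1/|x|$ makes this count work directly on time slices in weak $L^3$.

### Quoted results

The proof of Theorem 1 uses Sobolev's inequality in the form
$$\|f\|_6\le\tfrac37\|\nabla f\|_2,\qquad f\in H^1(\mathbb R^3).\tag{S}$$
This holds because the sharp constant $S$ satisfies $S^{-2}=3(\pi/2)^{4/3}>49/9$ [17]. The numerical value serves only to obtain $C^{(0)}=1$. Any other Sobolev constant gives $q=2+c/M$ by the same proof.

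The proof of Theorem 2 also uses the following special case of [7, Proposition 1].

**(CKN)** There is a universal $\eta>0$ with the following property. Let $(v,p)$ be a classical solution in $Q=B(0,1)\times(-1,0)$, with $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{5/4}(Q)$. If
$$\iint_Q\big(|v|^3+|v||p|\big)+\int_{-1}^0\Big(\int_{B(0,1)}|p|\,dx\Big)^{5/4}dt\le\eta,$$
then $v$ is bounded on $B(0,\frac12)\times(-\frac14,0)$.

Sections 2 and 3 are independent. Section 4 recovers Barker's corollary on $\nabla v$.

## 2. Proof of Theorem 1

For $0<\varepsilon\le1$ and a fixed time in $(0,T)$, put
$$q=2+\varepsilon,\qquad D=\int|v|^\varepsilon|\nabla v|^2,\qquad \kappa=\tfrac37(1+\varepsilon)\varepsilon^{-\varepsilon/2},\qquad N=\kappa^2D .$$
Applying (S) to $|v|^{q/2}$ and using $q/2\le1+\varepsilon$ gives
$$\big\||v|^q\big\|_3\le N.\tag{2}$$
The pressure satisfies a matching weak bound.

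**Lemma 3.** For every $\lambda>0$, we have $|\{|p|>\lambda\}|\le N^3\lambda^{-3q/2}$.

*Proof.* Truncate the pressure at height $\lambda$ and the velocity at height $k=\varepsilon\sqrt\lambda$:
$$P=\max(-\lambda,\min(p,\lambda)),\qquad v=a+b,\qquad b=(1-k/|v|)_+\,v .$$
The map $\xi\mapsto(1-k/|\xi|)_+\xi$ is 1-Lipschitz and vanishes for $|\xi|\le k$. Hence
$$|a|^2=\min(|v|,k)^2\le k^{2-\varepsilon}|v|^\varepsilon,\qquad |\nabla b|\le\mathbf 1_{\{|v|>k\}}|\nabla v|\le k^{-\varepsilon}|v|^\varepsilon|\nabla v| .$$

Let $X=\|\nabla P\|_2$ and $Y=(k^{-\varepsilon}D)^{1/2}$. Test (1) with $P\in H^1$. In the term containing $b$, integrate by parts again, using $\operatorname{div}v=0$:
$$X^2=\int\nabla p\cdot\nabla P=-\int a_j\,\partial_jv_i\,\partial_iP+\int P\,\partial_ib_j\,\partial_jv_i\le kYX+\lambda Y^2 .$$
Thus $X\le(k+\sqrt\lambda)Y$. By (S),
$$\lambda^2|\{|p|>\lambda\}|^{1/3}\le\|P\|_6^2\le\big(\tfrac37\big)^2(k+\sqrt\lambda)^2k^{-\varepsilon}D=N\lambda^{1-\varepsilon/2}.\qquad\square$$

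*Proof of Theorem 1.* Fix a time at which $\|p\|_{3/2,\infty}\le M^2$. We first show that
$$\int p^2|v|^\varepsilon\le6M^2N.\tag{3}$$
We may assume $N>0$, since otherwise $v=0$. Let $r=3q/(q+1)$, so that $2<r<3q/2$. The hypothesis and Lemma 3 give
$$\int|p|^r\le r\int_0^\infty\lambda^{r-1}\min\big(M^3\lambda^{-3/2},\,N^3\lambda^{-3q/2}\big)\,d\lambda=\frac{2(q+1)}{q-1}\,M^rN^{r/q},$$
where the integral is split at $\lambda=(N/M)^{2/(q-1)}$. Hence $\|p\|_r^2\le6M^2N^{2/q}$. Since $\frac2r+\frac{\varepsilon}{3q}=1$, Hölder's inequality and (2) give (3).

Now multiply the momentum equation by $|v|^\varepsilon v$ and integrate. The transport term vanishes. The viscous term equals $D+\varepsilon\int|v|^\varepsilon|\nabla|v||^2$, which is at least $D$. Writing $e=v/|v|$ where $v\neq0$, and using $\operatorname{div}v=0$, we have
$$\operatorname{div}(|v|^\varepsilon v)=\varepsilon|v|^\varepsilon\big(e\otimes e-\tfrac13I\big):\nabla v,\qquad \big|e\otimes e-\tfrac13I\big|^2=\tfrac23 .$$
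By Cauchy–Schwarz and (3),
$$\frac1q\frac d{dt}\int|v|^q+D\le\int p\operatorname{div}(|v|^\varepsilon v)\le\varepsilon\big(\tfrac23D\big)^{1/2}\big(6M^2N\big)^{1/2}=2\kappa\varepsilon M\,D .$$

Take $\varepsilon=1/M\le1/20$. Then
$$(1+\varepsilon)\varepsilon^{-\varepsilon/2}\le\tfrac{21}{20}\cdot20^{1/40}<\tfrac87,$$
so $2\kappa\varepsilon M\le\frac{48}{49}$. Integrating from $t_1$ to $t$ finishes the proof. $\square$

## 3. Proof of Theorem 2

Let $\phi(x)=(1+|x|^2)^{-2/3}$. Direct differentiation gives
$$|\nabla\phi|\le\tfrac43\phi^{3/2},\qquad|\Delta\phi|\le C\phi.\tag{4}$$
The function $(1+|x|^2)^{1/2}$ is 1-Lipschitz and at least $1$. So $\phi(x)/\phi(y)$ and its reciprocal are at most $(1+|x-y|)^{4/3}$, and
$$|\phi(x)-\phi(y)|\le\big((1+|x-y|)^{4/3}-1\big)\,\phi(y).\tag{5}$$

The next lemma assumes no scale-invariant bound.

**Lemma 4.** There is a universal $\delta>0$ such that, if $(x_0,T)$ is singular, then for every $t\in(0,T)$,
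$$\frac1\rho\int\phi\Big(\frac{x-x_0}\rho\Big)|v(x,t)|^2\,dx\ge\delta,\qquad\rho=\sqrt{T-t}.$$

*Proof.* Replace $v$ by $\rho\,v(x_0+\rho x,T+\rho^2s)$ for $-1\le s<0$, and rescale $p$ accordingly. Put
$$w=\phi^{1/2}v,\qquad g=\phi\,(|v|^2+2|p|),\qquad A(s)=\int\phi|v|^2,\qquad E(s)=\int\phi\,\big(|v|^2+|\nabla v|^2\big).$$
We assume $A(-1)<\delta$ and show that $(0,0)$ is not singular.

*Step 1: the pressure.* We have $p=\mathcal R(v\otimes v)$, where
$$\mathcal RF=(-\Delta)^{-1}\partial_i\partial_jF_{ij}=-\tfrac13F_{ii}+\mathrm{p.v.}\,K_{ij}*F_{ij},\qquad K_{ij}(z)=\partial_i\partial_j\frac1{4\pi|z|}.$$
By Plancherel's theorem, $\|\mathcal RF\|_2\le\|F\|_2$. By (5),
$$\big|\phi p-\mathcal R(w\otimes w)\big|(x)=\Big|\int K_{ij}(x-y)\big(\phi(x)-\phi(y)\big)(v_iv_j)(y)\,dy\Big|\le C\,(H*|w|^2)(x),$$
where $H(z)=|z|^{-3}\big((1+|z|)^{4/3}-1\big)$.

This kernel is $O(|z|^{-2})$ near $0$ and $O(|z|^{-5/3})$ at infinity, so $H\in L^1+L^2$. Young's convolution inequality gives
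$$\|\phi p\|_2\le C\big(\|w\|_4^2+\|w\|_2^2\big).$$
Moreover, $\|w\|_4^2\le\|w\|_2^{1/2}\|w\|_6^{3/2}$, and $\|w\|_6^2\le CE$ by (S) and (4). As $\|w\|_2^2=A\le E$, we obtain
$$\|g\|_2\le CA^{1/4}E^{3/4}.\tag{6}$$

*Step 2: the energy.* Multiplying the momentum equation by $2\phi v$ and integrating gives
$$A'+2\int\phi|\nabla v|^2=\int|v|^2\Delta\phi+\int(|v|^2+2p)\,v\cdot\nabla\phi .$$
By (4) and (6),
$$A'+2E\le CA+C\|g\|_2\|w\|_2\le CA+CA^{3/4}E^{3/4}.$$
Young's inequality then gives $A'+E\le C_0(A+A^3)$, with $C_0$ universal.

Let $\delta<e^{-2C_0}$. As long as $A\le1$, we have $A'+E\le2C_0A$, and so $A\le e^{2C_0}\delta<1$. By continuity, this persists on $[-1,0)$. Consequently
$$\sup_{[-1,0)}A+\int_{-1}^0E\,ds\le C\delta,\qquad\text{and by (6),}\qquad\int_{-1}^0\|g\|_2^{4/3}\,ds\le C\delta^{4/3}.$$

Since $\phi\ge\frac12$ on $B(0,1)$, the integrability hypotheses of (CKN) hold. The quantity appearing there is at most
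$$C\int_{-1}^0\big(\|g\|_2A^{1/2}+\|g\|_2^{5/4}\big)\,ds\le C\big(\delta^{3/2}+\delta^{5/4}\big).$$
For a small universal $\delta$ this is less than $\eta$, so $(0,0)$ is not singular. $\square$

*Proof of Theorem 2.* For every set $\Omega$ of finite measure,
$$\int_\Omega|v(t_n)|^2\le\int_0^\infty2\lambda\min\big(|\Omega|,M^3\lambda^{-3}\big)\,d\lambda=3M^2|\Omega|^{1/3}.\tag{7}$$
Write the weight as an average of indicator functions of balls:
$$\phi(x)=\int_0^\infty\mathbf 1_{\{|x|<R\}}\,m(R)\,dR,\qquad m(R)=\tfrac43R(1+R^2)^{-5/3}.$$
Note that $J=\int_0^\infty R\,m(R)\,dR$ is finite.

Let $(x_1,T),\dots,(x_L,T)$ be distinct singular points. Choose $d>0$ so that the balls $B(x_i,d)$ are disjoint, and put $\rho_n=\sqrt{T-t_n}$. Summing Lemma 4 over these points gives
$$L\delta\le\int_0^\infty\Sigma_n(R)\,m(R)\,dR,\qquad\Sigma_n(R)=\frac1{\rho_n}\sum_{i=1}^L\int_{B(x_i,\rho_nR)}|v(t_n)|^2 .$$

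If $R\le d/\rho_n$, the balls are disjoint. Applying (7) to their union gives $\Sigma_n(R)\le5M^2L^{1/3}R$, since $3(4\pi/3)^{1/3}<5$. For larger $R$, applying (7) to each ball gives $\Sigma_n(R)\le5M^2LR$. Therefore
$$L\delta\le5JM^2L^{1/3}+5M^2L\int_{d/\rho_n}^\infty R\,m(R)\,dR .$$
The last term tends to $0$ as $n\to\infty$. Hence $L\le(5J/\delta)^{3/2}M^3$. $\square$

**Remark.** The exponent $3$ matches the model profile $f=\sum_{i=1}^L|x-x_i|^{-1}\mathbf 1_{B(x_i,d)}$, for which $\|f\|_{3,\infty}^3=\frac{4\pi}3L$. We do not claim that any solution attains the bound.

## 4. The gradient corollary

For completeness we recover [1, Corollary 1]. The deduction follows Barker's and, unlike Sections 2 and 3, invokes the $L^s$ theory of singular integrals.

We use two standard facts for $1<s<\infty$ (see [12]):

- The Riesz transforms are bounded on $L^s$ and on $L^{s,\infty}$.
- The map $F\mapsto\nabla^2\int_{t_1}^te^{(t-\tau)\Delta}F(\tau)\,d\tau$ is bounded on $L^s(\mathbb R^3\times(t_1,T))$.

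**Corollary 5.** There is a universal $c>0$ with the following property. If $M\ge20$ and $\|v(t)\|_{3,\infty}\le M$ for a.e. $t\in(0,T)$, then $\nabla v\in L^{2+c/M}(\mathbb R^3\times(t_1,T))$ for every $t_1\in(0,T)$.

*Proof.* By the first fact, $\|p(t)\|_{3/2,\infty}\le(C_1M)^2$ with a universal $C_1\ge1$. Take $\varepsilon=1/(C_1M)$ and use the notation of Section 2. Theorem 1 gives $N\in L^1(t_1,T)$. By (2) and Chebyshev's inequality,
$$\int|v|^{q+2}\le(q+2)\int_0^\infty\lambda^{q+1}\min\big(M^3\lambda^{-3},N^3\lambda^{-3q}\big)\,d\lambda\le6M^2N .$$
Thus $v\otimes v\in L^s(\mathbb R^3\times(t_1,T))$ for $s=2+\varepsilon/2$. With $\mathbb P$ the Leray projection, Duhamel's formula gives
$$\nabla v(t)=e^{(t-t_1)\Delta}\nabla v(t_1)-\nabla\partial_j\int_{t_1}^te^{(t-\tau)\Delta}\,\mathbb P(v_jv)(\tau)\,d\tau .$$
The first term lies in $L^s(\mathbb R^3\times(t_1,T))$ because $\nabla v(t_1)\in L^s$. The second lies there by the two quoted facts. So we may take $c=1/(2C_1)$. $\square$
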